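\documentclass[a4paper]{jpconf}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Slowly spinning punctures in 1+log slicing: Analytical results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}

\begin{abstract}
Black holes evolved with the moving puncture gauge are observed to approach a stationary
1+log slicing with a trumpet end. For rotating black holes this state has been known only from
simulations. We prove that it exists and is locally unique in the Kerr spacetime for sufficiently
small spin $j$. At the puncture the mean curvature is
$MK_0=0.30094-0.20725\,j^2+k_2\,j^2P_2(\cos\theta)+O(j^4)$.
The first two coefficients are obtained in closed form, which explains the empirical formula used
to read off the spin at the puncture. We also prove $0<k_2<0.01$. Hence $K_0$ and the exponent of
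the lapse depend on the direction of approach, but only weakly.
\end{abstract}

\section{Introduction}

Moving puncture simulations \cite{Cam06,Bak06} rely on 1+log slicing \cite{Bon95}. Its stationary
state is understood in spherical symmetry, where the slices end on a cylinder inside the black hole,
e.g.~\cite{Han07,Han08,Bru09,Li22}. In general the stationary state obeys an equation of mixed
elliptic-hyperbolic type \cite{Gar08}. Dietrich and Br\"ugmann \cite{Die14} found numerically that
spinning punctures also become stationary, with direction-dependent exponents, and fitted the spin to
the mean curvature at the puncture,
\begin{equation}
 j^2=1.41789-4.71218\,MK_0 ,\label{fit}
\end{equation}
see also \cite{Ber20}. Explicit trumpet slices of Kerr were given in \cite{Den14}, and a small-spin
expansion for maximal slices was announced in \cite{Blo16}. Neither treats the 1+log condition, and
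\cite{Den14} leaves open whether rotating trumpets are compatible with the gauges used in practice.

In this article we show that they are compatible with 1+log slicing, by solving the full nonlinear
equation for small spin. We then derive the analytical counterpart of (\ref{fit}) and prove that $K$
is not single-valued at the puncture. No simulations are used. Decimals are rounded values of closed
expressions, and all inequalities allow for the rounding.

\section{The spinning trumpet}

\subsection{Analytical setup}

We set $M=1$ and use ingoing Kerr coordinates $(v,r,\theta,\phi)$, with $\Delta=r^2-2r+j^2$ and
$\Sigma=r^2+j^2\cos^2\theta$. The symbols $\nabla$, $\dv$ and $\langle\cdot\rangle$ denote gradient,
divergence and average on the unit sphere $\mathbb S^2$. Positive constants independent of $j$ are
called $c,c'$. A stationary axisymmetric slicing is given by $t=v-f(r,\theta)$, and its lapse by
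\begin{equation}
 \Sigma\alpha^{-2}=2(r^2+j^2)f_r-\Delta f_r^2-|\nabla f|^2-j^2\sin^2\theta .\label{lapse}
\end{equation}
The 1+log condition is $n^a\partial_a\alpha=-2K$ with $K=-n^a{}_{;a}$. It says that
$e^{-\alpha/2}n^a$ is conserved, i.e.
\begin{equation}
 \partial_rF=\dv(\mu\nabla f),\qquad F=\mu\,(r^2+j^2-\Delta f_r),\qquad \mu=\alpha e^{-\alpha/2}.
 \label{pde}
\end{equation}

We recall the Schwarzschild solution \cite{Han07,Bru09}. With $\beta^2=\alpha^2-1+2/r$ it satisfies
\begin{equation}
 F^2=r^4\beta^2e^{-\alpha}=C=\tfrac12r_c^3e^{-\alpha_c}=1.5543096,\qquad
 \alpha_c=\sqrt{10}-3,\qquad r_c=\frac1{4\alpha_c}.\label{bg}
\end{equation}
The lapse is a smooth function of $1/r\in[0,1/R_0]$, where $R_0=1.3124083$ solves $R_0^3(2-R_0)=C$.
It has $\alpha_r>0$ and equals $0$, $\alpha_c$, $1$ at $r=R_0$, $r_c$, $\infty$. The height function
$\bar f$ has $\bar f_r=1/[\alpha(\alpha+\beta)]$. On this background we put $s=\ln r$ and
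\begin{equation}
 H=\alpha-\tfrac12\beta^2,\qquad \mathcal P=\alpha H .
\end{equation}
Since $H_s=(1-\alpha)\alpha_s+1/r>0$, the only zero of $H$ is $r_c$. Differentiating (\ref{lapse})
gives $\partial F/\partial f_r=-\mu r^2\mathcal P$. So the linearization of (\ref{pde}), divided by
$-\mu$, is
\begin{equation}
 \mathcal Lu=\mathcal Pu_{ss}+\mathcal Bu_s+\nabla^2u,\qquad
 \mathcal B=\mathcal P_s+\mathcal P\,(1+\mu_s/\mu).
\end{equation}
It is elliptic for $r>r_c$ and hyperbolic for $r<r_c$, and it degenerates again at $R_0$. For
$r\ge r_c$ we have $\mathcal P\ge0$, $\mathcal P_s>0$ and $\mu_s>0$, and $\mathcal P\to1$ at infinity.
We can therefore fix $r_1\in(R_0,r_c)$ such that
\begin{equation}
 \mathcal P_s>0,\qquad \mathcal B-\tfrac12(\mathcal P_s+\mathcal P)\ge c\qquad\text{for } r\ge r_1.
 \label{pos}
\end{equation}
Finally, let $X^k$ be the space of functions with $e^{s/2}u\in H^k(\mathbb R\times\mathbb S^2)$, with
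norm $\|u\|_k$. We write $(u,\tilde u)=\int e^su\tilde u\,ds\,d\Omega$ and $D=(\partial_s,\nabla)$.

\subsection{Existence of the stationary state}\label{exist}

\begin{theorem}\label{T1}
Fix an integer $l\ge4$. For sufficiently small $|j|$ there are axisymmetric $C^l$ functions
$R(\theta)$ and $f$, the latter defined for $r>R(\theta)$, such that $t=v-f$ is a spacelike 1+log
slicing of Kerr with the following properties.
\begin{enumerate}
\item At infinity $f-\bar f=O(r^{-1/2})$, together with its $D$-derivatives up to order $l$.
On $r\ge r_1$, $f$ is the only axisymmetric solution in an $X^4$-neighbourhood of $\bar f$ that does
not depend on $j$.
\item The hypersurface $r=R(\theta)$ is spacelike and lies between the horizons. There
$\sigma:=f\to-\infty$, and the metric of each slice converges to that of this cylinder, exponentially
in $\sigma$.
\item In this limit $K\to K_0(\theta)>0$ and $\alpha=A(\theta)\,e^{2K_0(\theta)\sigma}(1+o(1))$ with
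$A>0$.
\end{enumerate}
\end{theorem}

We first solve (\ref{pde}) on $r\ge r_1$, and continue to the puncture in sec.~\ref{punct}. The
multiplier and the extension of the domain follow the theory of smooth transonic flow
\cite{Kuz02,Wen24}, and the Galerkin argument is that of Kato \cite{Kat84}. Product and commutator
estimates in Sobolev spaces are taken from \cite{Tay}.

\emph{Form of the equation.} Let $f=\bar f+u$. By (\ref{lapse}), $F/r^2$ and $\mu\nabla f/r$ are smooth
functions of the angles and of $1/r$, $Du/r$ and $j^2/r^2$, up to $1/r=0$. Taylor's formula turns
(\ref{pde}) into
\begin{equation}
 \mathcal N(u):=\mathcal Lu+h^{ab}D_aD_bu+h^aD_au+j^2e^{-s}h=0.\label{N}
\end{equation}
Here $h^{ab}=h^{ba}$, $h^a$ and $h$ are smooth in the same variables, and $h^{ab},h^a$ vanish for
$Du=0$, $j=0$. We extend (\ref{N}) to all $s\in\mathbb R$ without changing it for $r\ge r_1$. The
$h$-terms are cut off before $r=R_0$. The functions $\mathcal P,\mathcal B$ are continued smoothly to
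constants, keeping $\mathcal P_s\ge0$ and the second inequality in (\ref{pos}).

\emph{Coercivity.} For $u\in C_c^\infty$, integration by parts gives
\begin{equation}
 (\mathcal Lu,u_s)=\int e^s\Big\{\big[\mathcal B-\tfrac12(\mathcal P_s+\mathcal P)\big]u_s^2
 +\tfrac12|\nabla u|^2\Big\}\,ds\,d\Omega\ \ge\ c\|u\|_1^2,\label{basic}
\end{equation}
where we used $(u,u)=-2(u,u_s)$ to bound $\|u\|_0$. Products $\Omega^I$ of rotation generators commute
with $\mathcal L$. Commuting with $\partial_s^i$ replaces $\mathcal B$ by
$\mathcal B+i\mathcal P_s\ge\mathcal B$ and adds terms with at most $i$ derivatives in $s$. For a
fixed large $k$ and small $\varepsilon>0$, the form
\begin{equation}
 B(\tilde u,u)=\sum_{i+|I|\le k}\varepsilon^i\,
 (\partial_s^i\Omega^I\tilde u,\ \partial_s^{i+1}\Omega^Iu)
\end{equation}
therefore satisfies $B(\mathcal Lu,u)\ge c\|u\|_{k+1}^2$.

For small $\|u\|_{k+1}$, the coefficients $h^{ab},h^a$ have unweighted $H^k$ norm
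$O(j^2+\|u\|_{k+1})$, and $e^{-s}h$ is bounded in $X^k$. The only nonlinear terms in
$B(\mathcal N(u),u)$ with $k+2$ derivatives are, with $y=\partial_s^i\Omega^Iu$,
\[
 h^{ab}D_aD_by\;y_s=D_a(h^{ab}D_by\;y_s)-\tfrac12\partial_s(h^{ab}D_ay\,D_by)+O(|Dh^{ab}|\,|Dy|^2).
\]
We integrate these by parts and bound the others by the commutator estimate. This yields
\begin{equation}
 B(\mathcal N(u),u)\ge\big[c-c'(j^2+\|u\|_{k+1})\big]\|u\|_{k+1}^2-c'j^2\|u\|_{k+1}.
\end{equation}
For small $j\ne0$ the right-hand side is positive on the sphere $\|u\|_{k+1}=3c'j^2/c$.

\emph{Existence.} Take increasing finite-dimensional spaces $V_n$ of axisymmetric test functions whose
union is dense in the axisymmetric part of $X^{2k+1}$. By Brouwer's theorem there are $u_n\in V_n$
inside that sphere with $B(\mathcal N(u_n),y)=0$ for all $y\in V_n$. A subsequence converges weakly in
$X^{k+1}$, and locally in $C^2$, to some $u$ with $\|u\|_{k+1}=O(j^2)$. We can write
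$B(\tilde u,y)=(\tilde u,\mathcal My)$, where $\mathcal M$ multiplies
$e^{(\mathrm i\varpi-1/2)s}Y_{\ell0}$ by
\[
 (\mathrm i\varpi-\tfrac12)\sum_{i+n\le k}\varepsilon^i(\varpi^2+\tfrac14)^i(\ell^2+\ell)^n .
\]
Thus $\mathcal M:X^{2k+1}\to X^0$ is an isomorphism. Since $\mathcal N(u)\in X^0$ is axisymmetric and
orthogonal to every $\mathcal MV_n$, it vanishes.

The same argument solves the linearization of (\ref{N}) in $j^2$. Its unique solution $u_1$ contains
only $\ell=0,2$, as the source does. Since $\mathcal L(u-j^2u_1)=O(j^4)$ in $X^{k-1}$, coercivity gives
\begin{equation}
 \|u-j^2u_1\|_k=O(j^4).\label{exp1}
\end{equation}

\emph{Uniqueness.} The difference $y$ of two solutions on $r\ge r_1$ that are small in $X^4$ satisfies
$\mathcal Ly+\tilde h^{ab}D_aD_by+\tilde h^aD_ay=0$, with $\tilde h^{ab}$ small in $C^1$ and
$\tilde h^a$ small in $C^0$. We repeat (\ref{basic}) on this region. The boundary term at $r_1$ is a
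small perturbation of $\frac12r_1\int(-\mathcal Py_s^2+|\nabla y|^2)\,d\Omega$. It is non-negative
because $\mathcal P(r_1)<0$. Hence $Dy=0$, and $y=0$ by decay.

\subsection{Behaviour of the variables at the puncture}\label{punct}

Near the puncture $f$ diverges on a surface that is not known in advance. We therefore exchange $r$ and
$\sigma=f$, and write $r=\mathcal R(\sigma,\theta)$, $\lambda=\mathcal R_\sigma$,
$\xi=\nabla\mathcal R$. Then $f_r=1/\lambda$ and $\nabla f=-\xi/\lambda$, so that
\[
 \alpha=N\lambda,\qquad N=\sqrt{\Sigma/Q},\qquad
 Q=-\Delta-|\xi|^2+2(r^2+j^2)\lambda-j^2\lambda^2\sin^2\theta .
\]
With $m=Ne^{-\alpha/2}$, equation (\ref{pde}) becomes
\begin{equation}
 \partial_\sigma J+\dv(\lambda m\xi)=0,\qquad J=F-m|\xi|^2=m\big[-\Delta-|\xi|^2+(r^2+j^2)\lambda\big].
 \label{J}
\end{equation}
On the background $N=1/(\alpha+\beta)$, so all these expressions are regular at $\lambda=0$. There
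\begin{equation}
 J=\sqrt{\Sigma Q},\qquad J_\lambda=-\tfrac12\Sigma,\qquad J_\xi+m\xi=0 .\label{J0}
\end{equation}
By the last identity $(J_\xi+m\xi)/\lambda$ is smooth, and (\ref{J}) reads
$\lambda_\sigma=\lambda\mathcal E$ with
\begin{equation}
 \mathcal E=-\frac1{J_\lambda}\Big[J_r+\dv(m\xi)+\frac{J_\xi+m\xi}{\lambda}\cdot\nabla\lambda\Big]
 =:e^{AB}\nabla_A\xi_B+e^A\nabla_A\lambda+e^0 .\label{E}
\end{equation}
Fix $r_2\in(r_1,r_c)$. On the background $J_\lambda=r^2mNH<0$ on the closed interval $[R_0,r_2]$. Near
these values the coefficients in (\ref{E}) are therefore smooth in $(\mathcal R,\xi,\lambda,j^2)$ and
the angles. The tensor $e^{AB}$ is positive, and it is symmetric because $m$ depends on $\xi$ only
through $|\xi|^2$.

Let $\tau=\bar f(r_2)-\sigma$. As for a gas near vacuum \cite{Mak86}, we use the variable
$\nu=\sqrt\lambda$:
\begin{equation}
 \mathcal R_\tau=-\nu^2,\qquad \xi_\tau=-2\nu\nabla\nu,\qquad \nu_\tau=-\tfrac12\nu\mathcal E .
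 \label{sys}
\end{equation}
This system is symmetric hyperbolic with symmetrizer $\operatorname{diag}(1,e^{AB},4)$, also at
$\nu=0$. It preserves axisymmetry, $\xi=\nabla\mathcal R$ and $\nu>0$. We take the data at $\tau=0$
from sec.~\ref{exist}. They lie in $H^n(\mathbb S^2)$ with $n=k-3$. There is a unique local solution,
which continues as long as it stays close to the background in $H^n$ \cite{Tay}.

Mark background values by a bar, and put $\hat\nu=\nu-\bar\nu$ and
$U=(\mathcal R-\bar{\mathcal R},\xi,\hat\nu)$. Then
\[
 U_\tau=\big(-(\nu+\bar\nu)\hat\nu,\ -2\nu\nabla\hat\nu,\
 -\tfrac12\bar{\mathcal E}\hat\nu-\tfrac12\nu(\mathcal E-\bar{\mathcal E})\big).
\]
Let $\mathsf E$ be the $H^n$ energy of $U$ built from the symmetrizer. Its top-order terms cancel after
integration by parts. With $H^n$ norms and $\nu_*=\bar\nu+\|\hat\nu\|$ we obtain
\begin{equation}
 \mathsf E_\tau\le-4\bar{\mathcal E}\|\hat\nu\|^2+c\,\nu_*\|\hat\nu\|\,(\|U\|+j^2)+c\,\nu_*^2\|U\|^2,
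\end{equation}
where the last term comes from $\partial_\tau e^{AB}$. On the background
$\bar{\mathcal E}\to2\bar K_0$ and $\bar\nu=O(e^{-\bar K_0\tau})$, with
\begin{equation}
 \bar K_0=d/\sqrt C=0.30094,\qquad d=3-2R_0 .
\end{equation}
Suppose $\|U\|+j^2$ is small. For large $\tau$ the damping term absorbs all errors without a factor
$\bar\nu$. For bounded $\tau$, $\bar\nu$ is bounded below. In both cases
$\mathsf E_\tau\le c\,\bar\nu\,(\mathsf E+j^4)$. Since $\bar\nu$ is integrable, Gronwall's inequality
gives $\|U\|=O(j^2)$ uniformly, and the solution exists for all $\tau\ge0$.

Integrating the last equation in (\ref{sys}) now gives
$\|\hat\nu\|_{H^{n-1}}\le cj^2(1+\tau)e^{cj^2\tau}\bar\nu\le c'j^2e^{-\tau/4}$. Consequently
$\lambda\to0$, $\mathcal R\to R(\theta)$ and $\mathcal E\to2K_0(\theta)$ exponentially in $H^{n-3}$,
where by (\ref{J0}) and (\ref{E})
\begin{equation}
 K_0=\frac1\Sigma\Big[\partial_r\sqrt{\Sigma Q}+\dv\big(\sqrt{\Sigma/Q}\,\nabla R\big)\Big]_{r=R},
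 \qquad Q=-\Delta-|\nabla R|^2>0 .\label{K0}
\end{equation}
The slice $t=0$ is $\{v=\sigma,\ r=\mathcal R\}$, so this proves (ii). The formula for $\alpha=N\lambda$
in (iii) follows from $\lambda_\sigma=\lambda\mathcal E$. Since $JN\to\Sigma$, we also have
\[
 K=-\tfrac12n^a\partial_a\alpha
 =\frac{e^{\alpha/2}}{2\Sigma}\Big(J\frac{\alpha_\sigma}\lambda+m\,\xi\cdot\nabla\alpha\Big)\to K_0 .
\]
The inner and outer solutions share their Cauchy data on the non-characteristic surface $\tau=0$. For
large $k$ they join to a $C^l$ solution, which proves Theorem~\ref{T1}. \hfill$\square$

The expansion (\ref{exp1}) extends to the puncture. Let $U_1$ solve the linearization of (\ref{sys}) in
$j^2$, with data from $u_1$. Every quadratic remainder contains $\bar\nu$ or $\hat\nu$, and so is
$O(j^4e^{-\tau/4})$ in $H^{n-2}$. The same energy estimate gives $U-j^2U_1=O(j^4)$ uniformly in $\tau$.
Therefore
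\begin{equation}
 R=R_0+j^2\rho+O(j^4),\qquad J^2\big|_{r=R}=C\,(1+j^2\iota)+O(j^4),\label{exp2}
\end{equation}
with $\rho=\rho_0+\rho_2P_2$, $\iota=\iota_0+\iota_2P_2$ and $P_2=\frac12(3\cos^2\theta-1)$.

Theorem~\ref{T1} also gives the power laws proposed in \cite{Die14}. For any constant $b>0$,
$\hat r=e^{b\sigma}$ is a puncture coordinate: by (ii), the conformal factor $\sqrt\chi$ lies between
two positive multiples of $\hat r$. By (iii),
\begin{equation}
 \alpha\sim\hat r^{\,\gamma(\theta)},\qquad\gamma(\theta)=2K_0(\theta)/b .\label{gamma}
\end{equation}
The exponent is unchanged if $\ln\hat r$ is altered by a bounded function, and the ratio of two
exponents is independent of $b$. For $j=0$ the isotropic radius has $b=\sqrt{2/R_0-1}/R_0$, and we
recover $\gamma=1.091$ \cite{Bru09}.

\section{Spin determination without fitting}

\subsection{The spin formula}

\begin{theorem}\label{T2}
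The slicing of Theorem~\ref{T1} has $K_0=\bar K_0+j^2(k_0+k_2P_2)+O(j^4)$, where
\begin{align}
 \rho_0&=\frac1{2d}\Big[1-\frac{4R_0(2-R_0)}{r_c^3}-\frac{2-R_0}{3R_0}\Big]=-0.21571,\\
 k_0&=-\frac2{\sqrt C}\Big[\rho_0+\frac{1+R_0}{3R_0^2}-\frac d{r_c^3}\Big]=-0.20725 .
\end{align}
Restoring the mass,
\begin{equation}
 j^2=\frac{M\langle K_0\rangle-\bar K_0}{k_0}+O(j^4)=1.4521-4.8252\,M\langle K_0\rangle+O(j^4).
 \label{spin}
\end{equation}
\end{theorem}

\emph{Proof.} As in accretion theory, e.g.~\cite{Par96}, we determine the flux at the critical radius.
Eliminating $f_r$ from (\ref{lapse}) and (\ref{pde}) gives the exact relation
\[
 F^2e^\alpha=\alpha^2\big[(r^2+j^2)^2-j^2\Delta\sin^2\theta-\Delta|\nabla f|^2\big]-\Delta\Sigma .
\]
At $r=r_c$ both $\nabla f$ and $\alpha-\alpha_c$ are $O(j^2)$. The change of $\alpha$ drops out at this
order, because $\partial_\alpha[e^{-\alpha}(\alpha^2-1+2/r)]=2He^{-\alpha}$ vanishes there. Hence
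\[
 F^2=C+j^2e^{-\alpha_c}\big[\alpha_c^2r_c(r_c+2)-r_c^2+(1-\alpha_c^2)r_c(2-r_c)\cos^2\theta\big]+O(j^4).
\]
With (\ref{bg}) the bracket has average exactly $-2$. By (\ref{pde}) and the divergence theorem,
$\langle F\rangle$ at $r_c$ equals $\langle J\rangle$ at every $\sigma$. So
$\iota_0=-2e^{-\alpha_c}/C=-4/r_c^3$.

On $r=R$, equations (\ref{J0}) and (\ref{K0}) give $J^2=-\Delta\Sigma$ and
$JK_0=-\partial_r(\Delta\Sigma)/(2\Sigma)+\nabla^2R$, up to $O(j^4)$. Inserting (\ref{exp2}) we find
\begin{align}
 2d\,\rho&=1+R_0(2-R_0)\,\iota-\frac{2-R_0}{R_0}\cos^2\theta,\label{rho}\\
 \sqrt C\,(k_0+k_2P_2)&=\nabla^2\rho-2\rho-\frac1{R_0}-\frac{2-R_0}{R_0^2}\cos^2\theta-\frac d2\,\iota .
 \label{k}
\end{align}
Averaging over the sphere proves the theorem. \hfill$\square$

\subsection{Angular dependence}

\begin{theorem}\label{T3}
We have $0<k_2<0.01$. For small $j\ne0$, both $K_0$ and the exponent (\ref{gamma}) are therefore
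strictly larger on the spin axis than in the equatorial plane.
\end{theorem}

\emph{Reduction to an ODE.} Write the $j^2P_2$ coefficient of $F$ as $\frac13\sqrt C\,g(r)$, and the
$P_2$ coefficient of $u_1$ as $u_{12}$. On the background put $S=1/r$ and
\[
 w=3(2-\alpha)(1-\alpha^2),\qquad
 W=(1-\tfrac\alpha2)H\alpha_s=(1-\tfrac\alpha2)(2-2\alpha^2-3S).
\]
Linearizing (\ref{lapse}) and (\ref{pde}) gives
$\frac13\sqrt C\,(g-\frac16S^2w)=-\mu r^2\mathcal P\,\partial_ru_{12}$ and
$\frac13\sqrt C\,g_r=-6\mu u_{12}$. Hence
\begin{equation}
 \mathcal P(g_{ss}-g_s)-Wg_s-6g=-S^2w .\label{g}
\end{equation}
By sec.~\ref{exist}, $g$ is regular at $r_c$ and $O(r^{1/2})$ at infinity. We set $g=S^2G$ and
$S=(1+\zeta)/r_c$, so that the puncture is at $\zeta_0=0.173849$. With $'=d/d\zeta$,
\begin{equation}
 \mathcal DG:=\mathcal P(1+\zeta)^2G''+(6\mathcal P+W)(1+\zeta)G'+(6\mathcal P+2W-6)G=-w .
\end{equation}
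In particular $G(0)=w(r_c)/6=0.894664$. Since $\iota_2=\frac23S_0^2G(\zeta_0)$ with $S_0=1/R_0$, the
$P_2$ parts of (\ref{rho}) and (\ref{k}) give
\begin{equation}
 k_2=\frac{S_0(9S_0^2+4S_0-4)}{3(3S_0-2)\sqrt C}\,\big[G_*-G(\zeta_0)\big],\qquad
 G_*=\frac{6(2S_0-1)(2-S_0)}{9S_0^2+4S_0-4}=0.910773 .\label{k2}
\end{equation}
The prefactor is $3.0451$. We enclose $G(\zeta_0)$ in four steps.

\emph{Step 1: the background.} With $z=\alpha-\alpha_c$, equation (\ref{bg}) reads
$e^z(1+\zeta)^4=1+z+4\zeta+2r_cz^2$. Let $p=0.935397$ be the positive root of
$(2r_c-\frac12)p^2+4p=6$. Put $z=-p\zeta-\delta$, $\delta=\zeta\hat\delta$ and
$E=e^{-p\zeta}(1+\zeta)^4=\sum E_n\zeta^n$. Then
\[
 (E_1+4r_cp)\,\hat\delta=\sum_{n\ge3}E_n\zeta^{n-2}-\hat\delta\sum_{n\ge2}E_n\zeta^{n-1}
 +E\,\frac{e^{-\delta}-1+\delta}{\zeta^2}-2r_c\hat\delta^2 .
\]
Here $E_1+4r_cp=8.8288$, $|E_n|\le16p^{n-4}/(n-4)!$ for $n\ge9$, and
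\[
 E_1,\dots,E_8=3.0646,\ 2.6959,\ 0.0011,\ -0.6304,\ 0.1177,\ 0.0603,\ -0.0410,\ 0.0131 .
\]
We use the algebra norm $\|\sum y_n\zeta^n\|_*=\sum|y_n|2^{-n}$. On the ball
$\|\hat\delta\|_*\le1/40$ the right-hand side has norm at most
$0.18+1.44\|\hat\delta\|_*+4.8\|\hat\delta\|_*^2\le0.219$ and Lipschitz constant below $2$. By the
contraction principle,
\begin{equation}
 \delta=\sum_{n\ge2}\delta_n\zeta^n,\qquad|\delta_2|<2\cdot10^{-4},\qquad\|\delta\|_*\le1/80 .
 \label{delta}
\end{equation}
For $z=-p\zeta$ the coefficients of the ODE are
\begin{equation}
\begin{split}
 \mathcal P&=-0.23250\,\zeta+1.26916\,\zeta^2+0.40922\,\zeta^3,\\
 W&=-1.23142\,\zeta-2.23474\,\zeta^2-0.81844\,\zeta^3,\\
 w&=5.36798+4.40602\,\zeta-3.97192\,\zeta^2-2.45533\,\zeta^3 .
\end{split}\label{poly}
\end{equation}

\emph{Step 2: the exterior.} We claim that
\begin{equation}
 0.11\le G'(0)\le0.5 .\label{slope}
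\end{equation}
The linear function $G_\kappa=G(0)+\kappa\zeta=:a_0+a_1S$ has the residual
\[
 \Res_\kappa=\mathcal DG_\kappa+w=(2-\alpha)(1-\alpha^2)(3-a_0-3a_1S)
 -S\big[6a_0-6a_1+9a_1S+\alpha(3a_0+\tfrac{15}2a_1S)\big].
\]
For $\kappa=0.11$ and $\kappa=0.5$ we have $|\partial_\alpha\Res_\kappa|\le10$. On $-\frac12\le\zeta\le0$
we have $|\delta|\le\zeta^2/20$. So, with errors of at most $\zeta^2/2$, (\ref{poly}) gives
\begin{align*}
 \Res_{0.11}&\approx0.006\,\zeta-1.279\,\zeta^2-0.605\,\zeta^3+0.270\,\zeta^4,\\
 \Res_{0.5}&\approx-3.359\,\zeta-1.710\,\zeta^2+3.358\,\zeta^3+1.228\,\zeta^4 .
\end{align*}
The first polynomial is at most $-0.9\,\zeta^2$ and the second at least $1.6\,|\zeta|$.
For $\zeta\le-\frac12$ we have $\alpha>0.61$, $S<0.325$ and, by (\ref{bg}),
$1.85\,S\le1-\alpha^2\le2S$. These imply
\[
 \Res_{0.11}/S\le3.391-6.784\,\alpha+1.780\,\alpha^2<0,\qquad \Res_{0.5}/S\ge5.88-17S>0 .
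\]
Thus $\Res_{0.11}\le0\le\Res_{0.5}$ for all $r\ge r_c$. There the operator in (\ref{g}) maps $r$ to
$-(6+W)r<0$, so its maximum principle holds for functions that are $o(r)$. We conclude that
$G_{0.5}\le G\le G_{0.11}$ for $\zeta\le0$, which is (\ref{slope}).

\emph{Step 3: an approximate interior solution.} At $\zeta_0$ we have $\alpha=0$ and
$d\alpha/dS=-2(3S-2)/[S(2S-1)]$. Require the residual $\Res=\mathcal Dq+w$ of a polynomial $q$ to have
a double zero there. The terms with $q''$ cancel, leaving two linear equations whose solution is
$q(\zeta_0)=G_*$ exactly, and $q'(\zeta_0)=0.043596$. The quadratic with these data and $q(0)=G(0)$ is
\[
 q=0.894664+0.14173\,\zeta-0.28223\,\zeta^2 .
\]
Its residual has the form $\Res=-\varrho\,\zeta(\zeta_0-\zeta)^2$, where $-\varrho$ is the divided
difference of $\Res$ at $0,\zeta,\zeta_0,\zeta_0$. The residual is a polynomial in $z$ and $\zeta$, and
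at $z=-p\zeta$
\begin{align*}
 \Res&=-0.137\,\zeta+1.408\,\zeta^2-2.281\,\zeta^3-5.679\,\zeta^4-1.386\,\zeta^5,\\
 \partial_z\Res&=-5.09+3.87\,\zeta+10.71\,\zeta^2+10.69\,\zeta^3+4.44\,\zeta^4 .
\end{align*}
Moreover $\|\partial_z^2\Res\|_*\le40$ for $\|z\|_*\le0.481$. The first line contributes
$4.38+6.16\,\zeta+1.39\,\zeta^2$ to $\varrho$. By (\ref{delta}), $\delta$ changes $\Res$ by at most
$0.146$ in norm. For $0\le\zeta\le\zeta_0$ the divided difference of $\zeta^n$, $n\ge3$, is at most
$\binom{n-1}2\zeta_0^{n-3}\le8.35\cdot2^{-n}$. So $\varrho$ changes by at most $1.22$, and
\begin{equation}
 3.1\le\varrho\le6.8 .\label{varrho}
\end{equation}

\emph{Step 4: the interior error.} Let $x=1-\zeta/\zeta_0\in[0,1]$ and
$\mathcal P=-\mathsf h\,\zeta(\zeta_0-\zeta)$. For every function $Y$,
\[
 -\frac{1+\zeta}{\mathsf h}\,\mathcal DY=\mathcal T\big[(1+\zeta)^3Y\big],\qquad
 \mathcal T=x(1-x)\,\frac x\omega\,\partial_x\frac\omega x\,\partial_x+V,\qquad
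 V=\frac{6+W}{\mathsf h\,(1+\zeta)^2},
\]
where $\omega\propto x/\mu$ and $\omega(0)=1$. On this interval (\ref{delta}) gives
$|\delta|\le0.0031\,\zeta$, $|\delta'|\le0.01$ and $|\delta''|\le0.11$. Therefore
$\alpha/(\zeta_0-\zeta)=p\pm0.01$ and $-H/\zeta=1.4327+0.4375\,\zeta\pm0.004$, and hence
\[
 1.322+0.404\,\zeta\le\mathsf h\le1.359+0.414\,\zeta,\qquad 1.2\le-W/\zeta\le1.7,\qquad
 0.07\le\omega_x/\omega\le0.093 .
\]
In particular $\omega$ increases and $1\le\omega\le1.1$. The resulting bounds for $V$ are convex in $x$.
Using the tangent at $x=0$ and the chord, $2.89+x\le V\le3.02+1.52\,x$. For $\psi=x^2(1-x)$ we have
$\mathcal T\psi=\vartheta\psi$ with $\vartheta=V-3+(2-3x)\,\omega_x/\omega$. Together with
(\ref{varrho}),
\begin{equation}
 0.75\,x\le\vartheta\le0.21+1.27\,x,\qquad 2.2\le\hat\varrho:=(1+\zeta)\varrho/\mathsf h\le5.8 .
 \label{bounds}
\end{equation}
Put $\eta=[G'(0)-q'(0)]/\zeta_0^2$, which lies in $[-1.06,12]$ by (\ref{slope}). Then
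$y=\zeta_0^{-3}(1+\zeta)^3(G-q)-\eta\psi$ has a double zero at $x=1$ and satisfies
$\mathcal Ty=-(\hat\varrho+\eta\vartheta)\psi$. The Frobenius exponents of $\mathcal T$ are $0,2$ at
$x=0$ and $0,1$ at $x=1$. Let $x^2\Phi$ be the homogeneous solution with $\Phi(0)=1$. Green's identity
and (\ref{k2}) give
\begin{equation}
 -2y(0)=I:=\int_0^1\omega\,(\hat\varrho+\eta\vartheta)\,x^2\Phi\,dx,\qquad
 k_2=\frac{3.0451\,\zeta_0^3}{2(1+\zeta_0)^3}\,I=0.00495\,I .\label{I}
\end{equation}

It remains to bound $\Phi$. Green's identity for $\psi$ and $x^2\Phi$ reads
\[
 \omega x^3(1-x)^2\,\partial_x\frac{\Phi}{1-x}=-Z,\qquad Z(x)=\int_0^x\omega\vartheta\,x^2\Phi\,dx .
\]
For small $x>0$ we have $Z>0$. As long as this holds, $\Phi\le1-x$, and so by (\ref{bounds})
\[
 Z\le\omega x^3(0.07+0.265\,x-0.254\,x^2)\le0.14\,\omega x^3 .
\]
Integrating once more gives $\Phi\ge\Phi_*:=1-1.14\,x$. The positive and negative parts of $\Phi_*$ have
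\[
 \int_0^1x^2\Phi_*^+\,dx=0.05625,\qquad\int_0^1x^3\Phi_*^+\,dx=0.02960,\qquad
 \int_0^1x^2\Phi_*^-\,dx<0.008 .
\]
So $Z$ increases up to the zero of $\Phi_*$, and beyond it $Z\ge0.75\cdot0.0296-1.1\cdot1.5\cdot0.008>0$.
Hence these bounds hold on all of $[0,1]$, and $0<Z(1)\le0.09$.

It follows that $I$ increases with $\eta$. For $\eta=-1.06$ we have
$1.977-1.347\,x\le\hat\varrho+\eta\vartheta\le5.8$. Therefore
\[
 I\ge1.977\cdot0.0562-1.347\cdot0.0297-1.1\cdot5.8\cdot0.008>0,\qquad
 I\le\frac{1.1\cdot5.8}{12}+12\cdot0.09<1.62 .
\]
With (\ref{I}) this proves Theorem~\ref{T3}. \hfill$\square$

\subsection{Comparison with published data and uncertainties}

The fit (\ref{fit}) is equivalent to $MK_0=0.30090-0.21222\,j^2$. Theorem~\ref{T2} gives
$0.30094-0.20725\,j^2$ without any adjustable parameter. The slopes differ by $2.4\%$, although the fit
was made for spins up to $0.7$. Where (\ref{fit}) returns $j=0.2$, $0.4$ and $0.7$, the leading term of
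(\ref{spin}) returns $0.203$, $0.405$ and $0.708$. These differences are below the uncertainty $0.02$
quoted in \cite{Die14}. This suggests that the $O(j^4)$ term is small in that range, but we have not
bounded it explicitly.

By Theorem~\ref{T3}, a measurement of $K_0$ should specify a direction or an average. At leading order,
using any single direction in (\ref{spin}) changes $j$ by less than $2.5\%$. Even this error can be
removed. The average of $P_2$ over any set of directions with the symmetry of a cube is zero, whatever
the orientation of the spin axis.

\section{Conclusion}

We proved that slowly rotating Kerr black holes have a locally unique stationary 1+log slicing that
extends from spatial infinity to a trumpet end. The lapse follows a power law at the puncture, with an
exponent proportional to $K_0(\theta)$. The mean of $K_0$ is given in closed form to second order in the
spin, and its angular variation at that order is small but not zero.

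The admissible range of spins is not explicit, and our proof lets it depend on the required number of
derivatives. Existence for all $|j|<1$ remains open, as does a proof that evolutions approach this
state. The exponents in \cite{Die14} were fitted at finite radius in the coordinates produced by the
$\tilde\Gamma$-driver, so comparing them with (\ref{gamma}) requires an analysis of that shift condition.

\end{document}
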